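\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\ba}{\beta_c^{ann}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

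\begin{document}

\title[Critical point shift in $d=3$]{Sharp asymptotics of the critical point shift\\ for the Random Walk Pinning Model in dimension $d=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Random Walk Pinning Model a walk $X$ is rewarded for meeting the quenched trajectory of a second walk $Y$. In the marginal dimension $d=3$ the quenched and annealed critical points are known to differ. When $Y$ jumps at a small rate $\rho$, the best bounds on their difference were $\exp(-C\rho^{-2-\epsilon})$ from below and $\exp(-c\rho^{-1/2})$ from above. We prove that the difference is $\exp(-(\mathsf C+o(1))/\rho)$ and we compute $\mathsf C$, both in continuous and in discrete time. For the continuous-time simple random walk, $\mathsf C\approx0.819$. The method also gives non-coincidence of the critical points in discrete time for symmetric walks with only a finite variance.
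\end{abstract}

\maketitle

\section{Introduction}

We study the Random Walk Pinning Model (RWPM). Two independent walks $X$ and $Y$ on $\Z^d$ are given. The trajectory of $Y$ is frozen, and each path of $X$ receives the weight $e^{\beta L_t}$, where $L_t$ is the time that it spends at the position of $Y$ up to time $t$. Above a critical value $\beta_c$ the local time $L_t$ typically grows linearly, and below $\beta_c$ it does not. Averaging over $Y$ produces a solvable model, with critical point $\ba\le\beta_c$. The shift $\beta_c-\ba$ measures the effect of the disorder.

The shift vanishes for $d\le2$ and is positive for $d\ge4$ \cite{BS10,BGH}. In the marginal dimension $d=3$, its positivity was proven by Berger and Toninelli \cite{BT} in discrete time and by Birkner and Sun \cite{BS11} in continuous time. Its size has remained unknown. If $Y$ jumps at a small rate $\rho$, the bounds of \cite{BS11} and of Berger and Lacoin \cite{BLI} place $-\log(\beta_c-\ba)$ between $c\rho^{-1/2}$ and $C\rho^{-2-\epsilon}$. Our main result is that $\rho\log(\beta_c-\ba)$ converges to an explicit negative number.

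The proof locates the time scale at which the second moment of the partition function blows up at $\beta=\ba$. It then shows that the shift is, to logarithmic accuracy, the inverse square root of this scale. The same picture was established in \cite{BL18} for the marginal pinning model with i.i.d.\ disorder. Here is what we borrow and what we add.

\begin{itemize}
\item The second moment is a problem for three particles, $Y$ and two copies of $X$, in which two pairs are at resonance. This is the setting of the Efimov effect \cite{Ef}; see \cite{So,LM} for rigorous results and \cite{MBST} for its appearance in polymer physics. We use the classical reduction of Skorniakov and Ter-Martirosian \cite{STM}. The new step is its analysis as $\rho\to0$, which leads to a Robin problem on an interval (Section \ref{sec:three}).

\item The lower bound on $\beta_c$ uses fractional moments and a change of measure, as in \cite{DGLT,GLT,BT,BS11}. Our test statistic is a high-order term of the chaos expansion, as in \cite{BL18,BCT} (see \cite{KWB} for the same idea in statistics). Unlike in those pinning and polymer papers, we need no sharp control of its fluctuations under the size-biased law. A crude bound yields a rare event, and we count its occurrences along the size-biased path, in the spirit of Junk and Lacoin \cite{JL}.

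\item The upper bound on $\beta_c$ combines the second moment with superadditivity, as in \cite{BL18}.
\end{itemize}

Apart from textbook facts, the proofs are self-contained.

\section{Model and results}

\subsection{The random walk pinning model}

Let $X,Y$ be independent walks on $\Z^3$ started at $0$, in discrete or continuous time, and let $S=X-Y$. We write $\E^X$ for the average over $X$, and $\P,\E$ for the law of $Y$ and of the auxiliary variables introduced later. The collision local time is $L_t=\sum_{n=1}^t\ind_{\{S_n=0\}}$ or $L_t=\int_0^t\ind_{\{S_{t'}=0\}}dt'$. We set
\[
Z^\beta_t=\E^X\big[e^{\beta L_t}\ind_{\{S_t=0\}}\big],\qquad
F(\beta)=\limsup_{n\to\infty}\frac1n\log Z_n^\beta,\qquad
\beta_c=\sup\{\beta: F(\beta)\le0\ \text{a.s.}\}.
\]
The annealed critical point $\ba$ is defined in the same way from $\E Z^\beta_n$.

Integrals over the torus $\T=[-\pi,\pi)^3$ are taken with respect to normalized Lebesgue measure. In discrete time, $\phi_X,\phi_Y$ are the characteristic functions of $X_1,Y_1$, and $\phi=\phi_X\phi_Y$. We work under one of two assumptions. The first is more general than that of \cite{BT}.

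\begin{hyp}\label{hyp:gen}
Time is discrete. The increments of $X$ and of $Y$ are i.i.d., symmetric and square integrable. The walk $Y$ is not identically zero, and $S$ is aperiodic: $|\phi|<1$ on $\T\setminus\{0\}$.
\end{hyp}

The second introduces a disorder intensity $\rho\in(0,1/2)$.

\begin{hyp}\label{hyp:rho}
$J$ is a symmetric probability on $\Z^3$ whose support generates $\Z^3$, with finite covariance matrix $\Sigma$ and characteristic function $\hat J$. One of the following holds.
\begin{itemize}
\item[(C)] Time is continuous, and $X$ and $Y$ have jump law $J$ and rates $1-\rho$ and $\rho$.
\item[(D)] Time is discrete, $X$ has step law $J$, and $Y$ has step law $(1-\rho)\delta_0+\rho J$. Moreover $\hat J\ge0$ (for instance, $J(0)\ge1/2$).
\end{itemize}
\end{hyp}

Under Assumption \ref{hyp:rho}, $\log Z^\beta_t$ is integrable (Lemma \ref{lem:entropy}) and superadditive. Hence $F$ is the usual deterministic free energy, and
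\begin{equation}\label{eq:super}
\E\log Z_t^\beta\le tF(\beta)\qquad\text{for every }t.
\end{equation}

\subsection{Known results and main theorems}

In discrete time, \cite{BT} proves $\beta_c>\ba$ for symmetric walks with sub-Gaussian increments (a finite fourth moment in the journal version), and states no rate. In continuous time the following is known.

\begin{theorem}[\cite{BS11,BLI}]
In case {\rm(C)}, for the simple random walk and every $\epsilon>0$,
\[
\exp(-C_\epsilon\,\rho^{-2-\epsilon})\le\beta_c-\ba\le\exp(-c\,\rho^{-1/2}).
\]
\end{theorem}

The lower bound is due to \cite{BS11} and holds for every $J$. For the marginal stable walks on $\Z$, which we do not treat, the available bounds do not match either \cite{BLI,BLII}.

To state our result, let $w=1$ in case (C) and $w=\hat J$ in case (D), and define
\begin{equation}\label{eq:const}
\eta(x)=\int\frac{w(p)(1-\cos p\cdot x)}{(1-\hat J(p))^2}\,dp,\qquad
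b=2\pi\det\Sigma\sum_xJ(x)\eta(x)^2,\qquad \kappa=\frac2{\sqrt3\,\pi}.
\end{equation}
Since $0\le\eta(x)\le C|x|$ and $\eta(x)>0$ for $x\neq0$, we have $0<b<\infty$. Put
\[
s_*=\kappa^{-1}\arctan(\kappa/b).
\]

\begin{theorem}\label{th:main}
Under Assumption \ref{hyp:rho},
\[
\lim_{\rho\downarrow0}\ \rho\log(\beta_c-\ba)=-\frac{s_*}2=-\frac{\sqrt3\,\pi}4\arctan\frac2{\sqrt3\,\pi b}.
\]
\end{theorem}

For the simple random walk in case (C), $\Sigma$ is $1/3$ times the identity. On unit vectors, $\eta$ equals the Green function at the origin, $G\approx1.5164$. The limit is therefore
\[
-\frac{\sqrt3\,\pi}4\arctan\frac{9\sqrt3}{\pi^2G^2}\approx-0.819 .
\]

\begin{rem}
The two constants have different origins. The constant $b$ comes from single jumps of $Y$, which act like i.i.d.\ disorder of variance proportional to $\rho$. The universal constant $\kappa$ comes from scalar products of distant increments of $Y$, the quantities on which the change of measure of \cite{BT} is built. Both effects matter at times $e^{s/\rho}$.
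\end{rem}

The same method relaxes the moment hypothesis of \cite{BT}, at any disorder strength.

\begin{theorem}\label{th:gen}
Under Assumption \ref{hyp:gen}, $\beta_c>\ba$.
\end{theorem}

The continuous-time analogue, for walks with a common jump law, is in \cite{BS11}. A gap for two copies of a general transient walk, without a rate, was announced in the preprint \cite{dHO}, which we do not use.

\subsection{An operator representation for $Z_t$}\label{sec:op}

Below, $c,C$ are positive constants whose values may change, and $\asymp$ means equality up to such constants. Under Assumption \ref{hyp:gen} they depend on the two step laws. Under Assumption \ref{hyp:rho} they depend on $J$ and on the number $s$ of Proposition \ref{prop:three}, but not on $\rho$, which is taken small. They never depend on the parameter $\la\in(0,\la_0]$, where $\la_0$ is a small constant. We write $\ell=\log(1/\la)$.

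We identify $f\in\ell^2(\Z^3)$ with its Fourier transform $\sum_xf(x)e^{ip\cdot x}$. Functions of $p$ act by multiplication, and $\Pi$ is the projection onto $\ind_0$, whose transform is the constant $1$. To treat both kinds of time together, let
\[
\iota=1,\quad\eps=1-\phi\quad\text{(discrete time)},\qquad\qquad\iota=0,\quad\eps=1-\hat J\quad\text{(continuous time)}.
\]
Then $\eps(p)\asymp|p|^2$. Put $\zeta=(\int1/\eps)^{-1}$ and $M=1-\iota\zeta\Pi$. It is classical that $\ba=\zeta$ in continuous time and $\ba=-\log(1-\zeta)$ in discrete time. In the latter case $c\le\zeta\le1-c$, and $M^{-1}$ is the multiplication by $\exp(\ba\ind_0)$ on $\Z^3$. Define
\[
\ee_p=\la+(1-\iota\la)\eps(p),\qquad H_\la=\ee-\zeta\Pi,\qquad m_\la=\int\Big(\frac1\eps-\frac1\ee\Big)\asymp\sqrt\la .
\]
Let $G_\la$ be the function with Fourier transform $1/\ee$. It is the Green function of $S$ killed at rate $\la$, so it is positive and decreasing in $\la$. Cauchy--Schwarz gives $H_0\ge0$, and
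\begin{equation}\label{eq:H}
H_\la=\la M+(1-\iota\la)H_0\ge c\la,\qquad H_\la G_\la=\zeta m_\la\ind_0 .
\end{equation}

Let $Z_t(y,y')$ be the partition function at $\beta=\ba$ with $S_0=y$ and $S_t=y'$. We insert a parameter $\theta$ in front of the noise. In discrete time, with $\Delta_j=Y_j-Y_{j-1}$, set
\[
\sZ_t(\theta)=M^{-1}\prod_{j=1}^t\Big(\phi_X\big[\phi_Y+\theta(e^{ip\cdot\Delta_j}-\phi_Y)\big]M^{-1}\Big).
\]
In continuous time, $\sZ_t(\theta)$ is the time-ordered product of a factor $e^{-t'(H_0-\theta\rho\eps)}$ for each interval of length $t'$ on which $Y$ is constant, and a factor $1+\theta(e^{ip\cdot\Delta}-1)$ for each jump $\Delta$. In both cases $\sZ_t(\theta)$ is entire in $\theta$ and has a real kernel for real $\theta$. The kernel of $\sZ_t(1)$ is $Z_t(y,y')$, up to a factor in $[1,C]$.

Let $\lb=2\la-\iota\la^2$. Let $T$ be independent of the walks, either exponential with rate $\lb$ or with $\P(T=n)=\lb(1-\lb)^n$, $n\ge0$. With $\psi=\la^{1/4}G_{\lb}$, so that $\|\psi\|_2\asymp1$, we define the averaged partition function and its chaos components $\cZ_k$ by
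\[
\cZ(\theta)=\langle\psi,\sZ_T(\theta)\psi\rangle=\sum_{k\ge0}\theta^k\cZ_k,\qquad\cZ=\cZ(1)\ge0 .
\]

For $r\le3$ replicas and $I\subset\{1,\dots,r\}$ with $|I|\ge2$, we introduce operators on $L^2(\T^r)$. In discrete time,
\[
A_r=M^{\otimes r}-(1-\lb)\phi^{\otimes r},\qquad
V_I=(1-\lb)\prod_{j\notin I}\phi(p_j)\ \E\prod_{j\in I}\phi_X(p_j)\big(e^{ip_j\cdot Y_1}-\phi_Y(p_j)\big).
\]
In continuous time, with $H_0^{(j)}$ acting on the $j$-th variable,
\[
A_r=\lb+\sum_{j\le r}H_0^{(j)},\qquad V_I=\rho\sum_xJ(x)\prod_{j\in I}(e^{ip_j\cdot x}-1).
\]
The $V_I$ are real by symmetry, and $A_1=H_{\lb}$. In discrete time, $P=M^{-1/2}\phi M^{-1/2}$ has a symmetric nonnegative kernel on $\Z^3$, and $P\le1$ because $H_0\ge0$. Hence $\|P\|\le1$. In all cases it follows that $A_r\ge c\la$. For $r=2$ we write $A=A_2$ and $V=V_{\{1,2\}}$, so that
\begin{equation}\label{eq:A}
A=\omega_0-\zeta(\Pi^{(1)}+\Pi^{(2)})+\iota\zeta^2\Pi^{(1)}\Pi^{(2)},\qquad\omega_0(p,q)=\ee_p+\ee_q-\iota\ee_p\ee_q\asymp\ee_p+\ee_q .
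\end{equation}

\begin{lemma}\label{lem:rep}
We have $\E\sZ_T(1)=\lb A_1^{-1}$, and in particular $\E\cZ\le C$. For every $k$,
\begin{gather}
\E[\cZ\cZ_k]=\E[\cZ_k^2]=v_k:=\lb\,\langle\psi^{\otimes2},(A^{-1}V)^kA^{-1}\psi^{\otimes2}\rangle,\label{eq:vk}\\
\E[\cZ\cZ_k^2]\le C(4\Lambda)^{2k},\qquad\text{where }\Lambda=1\vee\max_I\|A_3^{-1/2}V_IA_3^{-1/2}\|.\label{eq:third}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mathcal V=\sum_{|I|\ge2}V_I\prod_{j\in I}\theta_j$ and $\mathbf M=M^{\otimes r}$. We average one step of $Y$, or use the generator of its Poisson process of jumps. The terms with $|I|=1$ cancel, and we obtain respectively
\begin{equation}\label{eq:fixed}
(1-\lb)^t\,\E\bigotimes_{j\le r}\sZ_t(\theta_j)=\mathbf M^{-1}\big[(\mathbf M-A_r+\mathcal V)\mathbf M^{-1}\big]^t,\qquad
e^{-\lb t}\,\E\bigotimes_{j\le r}\sZ_t(\theta_j)=e^{-t(A_r-\mathcal V)} .
\end{equation}
Expand in powers of $\mathcal V$. The term of order $n$ is bounded by a polynomial in $t$ times $(1-\lb)^t$ or $e^{-\lb t}$. Its sum or integral over $t$ is $(A_r^{-1}\mathcal V)^nA_r^{-1}$.

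The case $r=1$ gives the first claim. For $r=2$, \eqref{eq:fixed} depends only on $\theta_1\theta_2$. So the $\cZ_k$ are orthogonal given $T$, and \eqref{eq:vk} follows. For $r=3$, set $\theta_1=1$ and extract the coefficient of $\theta_2^k\theta_3^k$. Each of the four sets $I$ contains $2$ or $3$, so only orders $n\le2k$ contribute. Each of them gives at most $4^n$ terms, bounded by $\Lambda^n\lb\|A_3^{-1/2}\psi^{\otimes3}\|^2\le C\Lambda^n$. This proves \eqref{eq:third}. It also shows, by Cauchy--Schwarz, that $\cZ\cZ_k$ is integrable.
\end{proof}

Finally, we define the size-biased law. The function $h=MG_0$ is positive and bounded, and $e^{\ba L_t}h(S_t)/h(0)$ is a martingale for the pair $(X,Y)$. Let $\tP$ be the law of $(X,Y)$ tilted by this martingale, all auxiliary variables remaining independent. Under $\tP$ the increments of $(X,Y)$ start afresh at any stopping time at which $S=0$. We write
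\[
u(t)=\tP(S_t=0)=\E Z_t^{\ba}.
\]
Lemma \ref{lem:rep} and \eqref{eq:H} give
\begin{equation}\label{eq:first}
\E Z_T(0,y)\asymp\sqrt\la\,G_{\lb}(y),\qquad\E u(T)\asymp\sqrt\la .
\end{equation}

\section{Main result: the size of the shift}

Let $\cH$ be the space of real $\Psi\in L^2(\T^2)$ with $\Psi(p,q)=\Psi(q,p)=\Psi(-p,-q)$. It is preserved by $A$ and $V$. The theorems rest on two propositions, proven in Sections \ref{sec:three} and \ref{sec:change} respectively. The first identifies the threshold $s_*$.

\begin{proposition}\label{prop:three}
Under Assumption \ref{hyp:rho}, fix $s>0$ and let $\la=e^{-s/\rho}$. The following hold for small $\rho$.
\begin{enumerate}
\item If $s<s_*$, then $A-V\ge cA$ on $\cH$.
\item If $s_*/s<\theta_1<1$, then $v_k\ge c\rho\,\theta_1^{-k}$ for every even $k$.
\end{enumerate}
\end{proposition}

The second turns a large chaos component into delocalization.

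\begin{proposition}\label{prop:change}
Under either assumption there is a constant $C_0$ with the following property. Suppose that $\cX$ is a function of $T$ and of $(Y_t)_{t\le T}$ such that
\[
\E\cX^2\le1,\qquad\E[\cZ\cX]\ge K,\qquad\E[\cZ\cX^2]\le R,
\]
where $R\ge3$ and $K\ge C_0\log R\,\log(R/\la)$. Then $\beta_c-\ba\ge\sqrt\la/(C_0R)$.
\end{proposition}

\subsection{The lower bound in Theorem \ref{th:main}}

Fix $s>s_*$ and let $\la=e^{-s/\rho}$. By Proposition \ref{prop:three}(2), there is $k=O(\log(1/\rho))$ with $v_k\ge\rho^{-4}$. We take $\cX=\cZ_k/\sqrt{v_k}$. Lemma \ref{lem:Lambda} gives $\Lambda\le C\rho^{-4}$. So, by Lemma \ref{lem:rep}, we may choose
\[
K=\rho^{-2},\qquad R=\exp\big(C\log^2(1/\rho)\big).
\]
Then $\log R\,\log(R/\la)=O(\rho^{-1}\log^2(1/\rho))=o(K)$, and Proposition \ref{prop:change} applies. It yields
\[
\liminf_{\rho\downarrow0}\rho\log(\beta_c-\ba)\ge-s/2,
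\]
and we let $s\downarrow s_*$.\qed

\subsection{The upper bound in Theorem \ref{th:main}}

Fix $s<s_*$ and let $\la=e^{-s/\rho}$. We apply \eqref{eq:fixed} with $r=2$ and $\theta_1=\theta_2=1$ to the vector $1\in\cH$. By Proposition \ref{prop:three}(1) and the spectral theorem, the sum or integral over $t$ converges. (In case (D) we also use that $\mathbf M-A+V=(1-\lb)\hat J(p)\hat J(q)\phi_Y(p+q)$ is nonnegative.) We get
\begin{equation}\label{eq:second}
\E\big[(Z_T^{\ba})^2\big]\le\lb\langle1,(A-V)^{-1}1\rangle\le C\lb\langle1,A^{-1}1\rangle\le C\,\E[u(T)^2]\le C\la\ell .
\end{equation}
The last step uses $u(t)\le C(1+t)^{-1/2}$, from Lemma \ref{lem:return}.

Let $Z'$ be the contribution to $Z_T^{\ba}$ of the paths with $L_T>x$. The density of $T$ is at most $\lb$, and $S$ spends time at most $x+1$ at the origin while $L_t\le x$. Hence
\[
\E Z'=\E u(T)-\tP(S_T=0,\ L_T\le x)\ge c\sqrt\la-\lb(x+1).
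\]
Choose $x=c'\la^{-1/2}$ with $c'$ small. Then \eqref{eq:second} and the Paley--Zygmund inequality give
\[
\P(Z'\ge c\sqrt\la)\ge c/\ell .
\]

Now let $\beta=\ba+\delta$ with $\delta>0$ and $F(\beta)\le0$. By \eqref{eq:super} and Lemma \ref{lem:entropy},
\[
\E\log^+Z_T^\beta\le\E\log^-Z_T^\beta\le C\ell .
\]
On the other hand $Z^\beta_T\ge e^{\delta x}Z'$, so $\E\log^+Z_T^\beta\ge(c/\ell)(\delta x-C\ell)$. Therefore $\delta\le C\ell^2\sqrt\la$. This shows that $\limsup\rho\log(\beta_c-\ba)\le-s/2$, and we let $s\uparrow s_*$.\qed

\subsection{General walks: proof of Theorem \ref{th:gen}}

We first show that $A-V/2$ is not a nonnegative operator when $\la$ is small. Write $V=V^{\ev}+V^{\od}$ as in Lemma \ref{lem:V}, and set
\[
\Psi_0=\frac1{\ee_p\ee_q},\qquad\Psi_1=\frac{V^{\od}\Psi_0}{\omega_0},\qquad\mathcal I=\iint\frac{(V^{\od}\Psi_0)^2}{\omega_0}.
\]
Since $A=H_\la\otimes M+M\otimes H_\la-H_\la\otimes H_\la$, \eqref{eq:H} gives $\langle\Psi_0,A\Psi_0\rangle\le Cm_\la\|G_\la\|_2^2\le C$. Lemma \ref{lem:V} gives $|\langle\Psi_0,V\Psi_0\rangle|\le C$ and $|V|\le C\omega_0$. The function $\Psi_1$ is odd in each variable, so the projections in \eqref{eq:A} annihilate it. By parity,
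\[
\langle\Psi_0,A\Psi_1\rangle=0,\qquad\langle\Psi_1,A\Psi_1\rangle=\langle\Psi_0,V\Psi_1\rangle=\mathcal I,\qquad|\langle\Psi_1,V\Psi_1\rangle|\le C\mathcal I .
\]
The form of $A-V/2$ at $\Psi_0+\alpha\Psi_1$ is thus at most $C-\alpha\mathcal I+C\alpha^2\mathcal I$.

At $\la=0$, the integrand of $\mathcal I$ is of order $(|p|+|q|)^{-6}$ near the origin on an open cone of $\mathbb R^6$, by Lemma \ref{lem:V}(3). So $\mathcal I\to\infty$ as $\la\to0$, by Fatou's lemma. We fix $\alpha$ small, and then $\la$ so small that the form is negative.

Next we claim that $\sum_k2^{-k}v_k=\infty$. By orthogonality and \eqref{eq:fixed},
\[
\sum_k2^{-k}v_k=\E\big[\cZ(2^{-1/2})^2\big]=\lb\sum_{n\ge0}\langle\psi',\mathsf P^n\psi'\rangle,
\]
where $\psi'=\mathbf M^{-1/2}\psi^{\otimes2}$ and $\mathsf P=1-\mathbf M^{-1/2}(A-V/2)\mathbf M^{-1/2}$. The vector $\psi'$ is strictly positive on $\Z^6$. The operator $\mathsf P$ has a symmetric nonnegative kernel, because
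\[
\mathbf M-A+V/2=\tfrac12(1-\lb)\phi_X(p)\phi_X(q)\big[\phi_Y(p)\phi_Y(q)+\phi_Y(p+q)\big].
\]
If the sum were finite, then $\sum_n\mathsf P^{2n}(z,z)$ would be finite for each $z\in\Z^6$. The spectral measure of each $\ind_z$ would then be carried by $[-1,1]$. This would give $A-V/2\ge0$, a contradiction.

Hence $v_k\ge(3/2)^k$ for infinitely many $k$. For these $k$ take $\cX=\cZ_k/\sqrt{v_k}$. As $\la$ is fixed, $\Lambda$ is finite, and Lemma \ref{lem:rep} allows $K=(3/2)^{k/2}$ and $\log R=O(k)$. Proposition \ref{prop:change} applies for large $k$.\qed

\section{Proof of Proposition \ref{prop:change}}\label{sec:change}

Let $\Gamma$ be a large constant, to be fixed at the end. The constant $C_0$ is chosen large in terms of $\Gamma$. The constants $c,C$ of this section depend on neither.

\subsection{A rare event}

We have $\cX\le1+\int_1^R\ind_{\{\cX>x\}}dx+\cX^2/R$. Multiplying by $\cZ$ and averaging gives $\int_1^R\E[\cZ\ind_{\{\cX>x\}}]dx\ge K/2$. So there is $x\in[1,R]$ such that the event $\mathcal G=\{\cX>x\}$ satisfies
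\begin{equation}\label{eq:G}
\P(\mathcal G)\le x^{-2},\qquad\E[\cZ\ind_{\mathcal G}]\ge\frac K{2x\log R}.
\end{equation}
We set $N=\lceil x^2/\la\rceil$, so that $\log N\le3\log(R/\la)$.

Independently of the walks, place marks $t_1\le t_2\le\cdots$ on the time axis, with $t_1$ and the gaps i.i.d.\ copies of $T$. In continuous time they form a Poisson process. In discrete time the numbers of marks at the integers are i.i.d.\ geometric. Call the cell $(t_i,t_{i+1}]$ \emph{good} if $\mathcal G$ holds for its length and for the increments of $Y$ in it. Let $\cN$ be the number of good cells with $i\le4x^2$ and $t_{i+1}\le N$. Under $\P$ the cells are i.i.d., so
\begin{equation}\label{eq:cost}
\E e^{\cN}\le(1+2x^{-2})^{4x^2}\le e^8 .
\end{equation}
Under the size-biased law, in contrast, good cells are numerous.

\begin{lemma}\label{lem:many}
If $C_0$ is large enough, then $\tP(\cN<\Gamma\log N)\le C/\Gamma$.
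\end{lemma}

\subsection{The fractional moment method}

Let $\beta=\ba+\delta$ with $\delta=\sqrt\la/(C_0R)$. Let $\sigma$ be the first integer $n>N$ with $S_n=0$, and let $W_n=\E^X[e^{\beta L_n}\ind_{\{\sigma=n\}}]$. Put $\chi=1/\log N$ and $\gamma=1/(1+\chi)$. Since $\la_0$ is small, $\chi\le1/24$. It suffices to prove that
\begin{equation}\label{eq:frac}
\vartheta:=\sum_n\E W_n^\gamma<1 .
\end{equation}
Indeed, cut a path ending at $S_n=0$ at the successive iterates of $\sigma$. The last piece has length at most $N$, and different pieces involve disjoint increments of $Y$. By subadditivity of $y\mapsto y^\gamma$,
\[
\sum_n\E(Z_n^\beta)^\gamma\le\sum_{j\ge0}\vartheta^j\sum_{n\le N}\E(Z^\beta_n)^\gamma<\infty .
\]
Thus $Z_n^\beta\to0$ almost surely, and $\beta\le\beta_c$.

To prove \eqref{eq:frac}, we use H\"older's inequality with the weight $n^2e^{-\cN}$, noting that $\chi\gamma=1-\gamma$:
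\[
\vartheta\le\Big(\sum_n\E\big[W_nn^{2\chi}e^{-\chi\cN}\big]\Big)^{\gamma}\Big(\sum_{n\ge1}n^{-2}\,\E e^{\cN}\Big)^{1-\gamma}.
\]
The second factor is bounded, by \eqref{eq:cost}. The variable $\cN$ depends on $Y$ only up to time $N<\sigma$, and $S_\sigma=0$. So the first sum equals
\[
\tE\big[e^{\delta L_\sigma}\sigma^{2\chi}e^{-\chi\cN}\big]\le\big(\tE e^{3\delta L_\sigma}\ \tE\sigma^{6\chi}\ \tE e^{-3\chi\cN}\big)^{1/3}.
\]
We have $\delta\le2/(C_0\sqrt N)$, so Lemma \ref{lem:return}(3) gives $\tE e^{3\delta L_\sigma}\le C$. Lemma \ref{lem:return}(2) gives $\tE\sigma^{6\chi}\le e^6\,\tE(\sigma/N)^{1/4}\le C$. Lemma \ref{lem:many} gives $\tE e^{-3\chi\cN}\le e^{-3\Gamma}+C/\Gamma$. Since $\gamma\ge1/2$, \eqref{eq:frac} holds for large $\Gamma$.\qed

\subsection{Proof of Lemma \ref{lem:many}}

We define successive \emph{attempts}, the first one starting at time $0$. An attempt starts at an integer time $n$ with $S_n=0$. It inspects the cell delimited by the first two marks in $[n,\infty)$, and succeeds if this cell is good. It ends at the first integer time, strictly after the second mark, at which $S=0$. The next attempt starts at that time. Under $\tP$ the attempts are i.i.d., and they inspect different cells.

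By the definition of $\tP$, the probability of success is
\[
\mathsf p=\sum_{y,y'}\E[Z_T(0,y)]\ \E[Z_T(y,y')\ind_{\mathcal G}]\ \frac{h(y')}{h(0)} .
\]
By \eqref{eq:first}, the first factor is at least $c\la^{1/4}\psi(y)$. The last one is at least $cG_{\lb}(y')=c\la^{-1/4}\psi(y')$. Hence, by \eqref{eq:G} and the hypothesis on $K$,
\[
\mathsf p\ge c\,\E[\cZ\ind_{\mathcal G}]\ge\frac{cC_0\log N}x\ge\frac{\Gamma^3\log N}x
\]
for $C_0$ large. In particular $x\ge\Gamma^3$.

Let $\mathsf D$ be the duration of the first attempt. Conditioning on the marks and using Lemma \ref{lem:return}(2),
\[
\tP(\mathsf D>n)\le\P(t_2>n/2)+Cn^{-1/2}\,\E\sqrt{1+t_2}\le C(\la n)^{-1/2}.
\]
Consider the first $j_0=\lceil x/\Gamma\rceil$ attempts. Each of the following three events has $\tP$-probability at most $C/\Gamma$.
\begin{itemize}
\item The attempts are not all finished at time $N$. This has probability at most $j_0\tE[\mathsf D\wedge N]/N\le Cj_0(\la N)^{-1/2}$.
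\item Fewer than $\Gamma\log N$ of them succeed. The number of successes is binomial with mean at least $\Gamma^2\log N$, and Chebyshev's inequality applies.
\item There are more than $4x^2$ marks in $[0,N]$. Their number has mean at most $3x^2$ and variance at most $Cx^2$.
\end{itemize}
Outside these events, $\cN\ge\Gamma\log N$.\qed

\section{Proof of Proposition \ref{prop:three}}\label{sec:three}

In this section Assumption \ref{hyp:rho} holds, $\ell=s/\rho$ and $\theta\in[0,2]$. By Lemma \ref{lem:V},
\[
\omega_\theta:=\omega_0-\theta V=(1+O(\rho))\,\omega_0 .
\]

\subsection{Reduction to one variable}

For real even $\xi\in L^2(\T)$, define
\[
Q_\theta(\xi)=\frac1\zeta\int\xi^2+\frac\iota{2-\zeta}\Big(\int\xi\Big)^2-\frac12\iint\frac{(\xi_p+\xi_q)^2}{\omega_\theta}.
\]
Let $\Psi\in\cH$ and $\Psi^\flat_p=\int\Psi(p,q)dq$. By \eqref{eq:A},
\[
\langle\Psi,(A-\theta V)\Psi\rangle=\iint\omega_\theta\Psi^2-2\zeta\int(\Psi^\flat)^2+\iota\zeta^2\Big(\int\Psi^\flat\Big)^2 .
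\]
The sum of the last two terms is the minimum over $\xi$ of $\frac2\zeta\int\xi^2+\frac{2\iota}{2-\zeta}(\int\xi)^2-4\int\xi\Psi^\flat$. Completing the square in $\Psi$, we obtain
\begin{equation}\label{eq:STM}
\langle\Psi,(A-\theta V)\Psi\rangle=\min_\xi\Big\{\iint\omega_\theta\Big(\Psi-\frac{\xi_p+\xi_q}{\omega_\theta}\Big)^2+2Q_\theta(\xi)\Big\}.
\end{equation}

The operator of the form $Q_\theta$, denoted by the same letter, is
\[
(Q_\theta\xi)_p=D_\theta(p)\xi_p-\int\mathsf k_\theta(p,q)\xi_q\,dq,\qquad D_\theta=\frac1\zeta-\int\frac{dq}{\omega_\theta},\qquad\mathsf k_\theta=\frac1{\omega_\theta}-\frac\iota{2-\zeta}.
\]
We claim that
\begin{equation}\label{eq:Dk}
\mathsf k_\theta\asymp(\ee_p+\ee_q)^{-1},\qquad D_\theta\asymp\sqrt{\ee_p}.
\end{equation}
The first estimate is clear in case (C). In case (D) it follows from $2-\zeta\ge1+c$ and $\omega_0\le1$, which holds because $\hat J\ge0$. For the second we use the identity
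\begin{equation}\label{eq:expand}
\frac1{\omega_\theta}-\frac1{\omega_0}=\frac1{\omega_0^2}\Big(\theta V+\frac{\theta^2V^2}{\omega_\theta}\Big).
\end{equation}
The part $V^{\od}$ of the linear term integrates to zero in $q$. So Lemma \ref{lem:V} gives $|D_\theta-D_0|\le C\rho\sqrt{\ee_p}$, while
\[
D_0=m_\la+\int\frac{\ee_p(1-\iota\ee_q)}{\ee_q\,\omega_0}\,dq\asymp\sqrt{\ee_p}.
\]

Let $\xi^0=1/\ee-\iota/2$, so that $\xi^0\asymp1/\ee$ and $\xi^0_p+\xi^0_q=\omega_0/(\ee_p\ee_q)$. Using $\int1/\ee=1/\zeta-m_\la$, we find
\begin{equation}\label{eq:Qxi}
Q_0\xi^0=m_\la\Big(\frac1\ee-\frac\iota{2-\zeta}\Big)\asymp\frac{\sqrt\la}\ee .
\end{equation}
We write $\xi=g\xi^0$. Then
\[
Q_0(\xi)=\cE(g):=\frac12\iint\mathsf k_0\,\xi^0_p\xi^0_q\,(g_p-g_q)^2+\int g^2\,\xi^0\,Q_0\xi^0 .
\]
Let $\bar g=(\xi_p+\xi_q)/(\xi^0_p+\xi^0_q)$. It is a convex combination of $g_p$ and $g_q$, and it is even in each variable. By \eqref{eq:expand},
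\begin{equation}\label{eq:Qmu}
Q_\theta(\xi)=\cE(g)-\rho\int\bar g^2\,d\mu_\theta,
\end{equation}
where $\mu_\theta=\mu'+\mu''$ is the signed measure on $\T^2$ given by
\[
d\mu'=\frac{\theta V^{\ev}}{2\rho\,\ee_p^2\ee_q^2}\,dp\,dq,\qquad d\mu''=\frac{\theta^2V^2}{2\rho\,\omega_\theta\,\ee_p^2\ee_q^2}\,dp\,dq .
\]

\subsection{The limiting form}

The natural coordinate is logarithmic. Let $r_p=\frac12p\cdot\Sigma p$, and fix $r_0>0$ such that the ellipsoid $\{r_p\le r_0\}$ lies in $\T$. Let $y_p$ be $\log(r_0/r_p)$ truncated to $[0,\ell]$, and let $\nu(dp)=\ee_p^{-3/2}dp$. Note that $\ee_p\asymp e^{-y_p}$.

Limits below are taken along sequences $\rho\to0$, and $g$ and $\theta$ may depend on $\rho$. We say that $g$ has \emph{profile} $f\in C[0,s]$ if
\[
g_p=f_\rho(\rho y_p)+\tilde g_p,\qquad\text{with }f_\rho\to f\text{ uniformly and }\int\tilde g^2d\nu\to0 .
\]

\begin{lemma}\label{lem:limit}
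Let $\mathsf c=(4\pi\det\Sigma)^{-1}$.
\begin{enumerate}
\item If $\cE(g)\le C\rho$, then along a subsequence $g$ has a profile $f\in H^1(0,s)$ with $f(s)=0$, and $\liminf\cE(g)/\rho\ge\mathsf c\int_0^sf'^2$. If $g\ge0$, then $f\ge0$.
\item If $f\in C^1[0,s]$, $f(s)=0$ and $g_p=f(\rho y_p)$, then $\cE(g)/\rho\to\mathsf c\int_0^sf'^2$.
\item If $g_1,g_2$ have profiles $f_1,f_2$ and $\theta\to\theta_\infty$, then
\[
\int\bar g_1\bar g_2\,d\mu_\theta\to\mathsf c\Big(\theta_\infty b\,f_1(0)f_2(0)+\theta_\infty^2\kappa^2\int_0^sf_1f_2\Big).
\]
Moreover $\int\bar g_1^2\,d\mu''$ stays bounded.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:limit}. The lemma leads to the form
\[
\mathsf q_\theta(f)=\int_0^sf'^2-\theta^2\kappa^2\int_0^sf^2-\theta b\,f(0)^2,\qquad f\in H^1(0,s),\quad f(s)=0 .
\]
The function $f_\theta(x)=\sin(\kappa(s_*-\theta x))$ satisfies $f_\theta''=-\theta^2\kappa^2f_\theta$. By the definition of $s_*$, it also satisfies $f_\theta'(0)=-\theta bf_\theta(0)$.

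If $\theta s<s_*$, then $f_\theta>0$ on $[0,s]$, and an integration by parts gives
\begin{equation}\label{eq:pos}
\mathsf q_\theta(f)=\int_0^sf_\theta^2\,\big((f/f_\theta)'\big)^2>0\qquad\text{for }f\ne0 .
\end{equation}
On the other hand, $f_{s_*/s}$ vanishes at $s$ and $\mathsf q_{s_*/s}(f_{s_*/s})=0$. Therefore
\begin{equation}\label{eq:neg}
\mathsf q_\theta(f_{s_*/s})<0\qquad\text{if }\theta s>s_* .
\end{equation}

\subsection{Conclusion of the proof}

\emph{Part (1).} Fix $\theta\in(1,2]$ with $\theta s<s_*$. Suppose that $Q_\theta$ takes a negative value along a sequence $\rho\to0$. By \eqref{eq:Qmu}, we can normalize $g$ so that $\cE(g)=\rho$ and $\int\bar g^2d\mu_\theta\ge1$. Lemma \ref{lem:limit} then provides a profile $f$ with
\[
\mathsf c\int_0^sf'^2\le1\le\mathsf c\Big(\theta bf(0)^2+\theta^2\kappa^2\int_0^sf^2\Big).
\]
This contradicts \eqref{eq:pos}. So $Q_\theta\ge0$ for small $\rho$, and \eqref{eq:STM} gives $A-\theta V\ge0$ on $\cH$. That is, $A-V\ge(1-1/\theta)A$.

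\medskip

\emph{Part (2).} By \eqref{eq:neg} and Lemma \ref{lem:limit}, $Q_{\theta_1}$ takes a negative value for small $\rho$. By \eqref{eq:Qxi}, $Q_0\ge c\sqrt\la$. Since $\theta\mapsto Q_\theta$ is norm continuous, there is $\theta=\theta(\rho)\in(0,\theta_1)$ at which the bottom of the spectrum of $Q_\theta$ is $0$.

By \eqref{eq:Dk}, $Q_\theta$ is a compact perturbation of a strictly positive multiplier, so $0$ is an eigenvalue. As $\mathsf k_\theta>0$, the eigenfunction $\xi=g\xi^0$ can be taken nonnegative. We normalize it by $\cE(g)=\rho$, so that $\int\bar g^2d\mu_\theta=1$. By \eqref{eq:STM}, $A-\theta V$ is nonnegative on $\cH$, and its form vanishes at
\[
\Psi=(\xi_p+\xi_q)/\omega_\theta\ge0 .
\]
Hence $A\Psi=\theta V\Psi$. It remains to estimate the overlap of $\Psi$ with $\psi^{\otimes2}$.

Any sequence $\rho\to0$ has a subsequence along which $\theta\to\theta_\infty$ and $g$ has a profile $f\ge0$. Since $\int\bar g^2d\mu_\theta=1$, Lemma \ref{lem:limit}(3) forces $\theta_\infty>0$ and $f\ne0$. The same statement with $g_2=1$ shows that $\int\bar g\,d\mu_\theta$ has a positive limit along the subsequence. Consequently $\int\bar g\,d\mu_\theta\ge c$ for all small $\rho$.

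We test the equation $Q_\theta\xi=0$ against $\xi^0$. By \eqref{eq:Qxi} and the polarized form of \eqref{eq:Qmu},
\[
C\sqrt\la\int\frac\xi\ee\ge\langle Q_0\xi^0,\xi\rangle=\rho\int\bar g\,d\mu_\theta\ge c\rho .
\]
The set $\mathcal O=\{p:\ee_p\le2\la\}$ has measure $\asymp\la^{3/2}$. For almost every $p\in\mathcal O$, \eqref{eq:Dk} gives
\[
\xi_p=\frac1{D_\theta(p)}\int\mathsf k_\theta(p,q)\xi_q\,dq\ge\frac c{\sqrt\la}\int\frac\xi\ee\ge\frac{c\rho}\la .
\]
So $\Psi\ge c\rho\la^{-2}$ on $\mathcal O^2$. The Fourier transform of $\psi$ is positive everywhere, and it is at least $c\la^{-3/4}$ on $\mathcal O$. Therefore
\begin{equation}\label{eq:overlap}
\langle\psi^{\otimes2},\Psi\rangle\ge c\rho\,\la^{-1/2}.
\end{equation}

Next, $\Psi-(\xi_p+\xi_q)/\omega_0=\theta V\bar g/(\omega_\theta\ee_p\ee_q)$. Using this $\xi$ in \eqref{eq:STM}, with $\theta$ there set to $0$, we get
\begin{equation}\label{eq:energy}
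\langle\Psi,A\Psi\rangle\le C\rho\int\bar g^2d\mu''+2\cE(g)\le C\rho .
\end{equation}
The vector $A^{1/2}\Psi$ is an eigenvector of $B=A^{-1/2}VA^{-1/2}$ with eigenvalue $1/\theta$. For even $k$, the spectral theorem together with \eqref{eq:overlap} and \eqref{eq:energy} gives
\[
v_k=\lb\langle A^{-1/2}\psi^{\otimes2},B^kA^{-1/2}\psi^{\otimes2}\rangle\ge\lb\,\theta^{-k}\,\frac{\langle\psi^{\otimes2},\Psi\rangle^2}{\langle\Psi,A\Psi\rangle}\ge c\rho\,\theta_1^{-k}.
\]
This completes the proof of Proposition \ref{prop:three}.\qed

\subsection{Proof of Lemma \ref{lem:limit}}\label{sec:limit}

Parts (1) and (2) pass from a nonlocal form to a local one, in the manner of \cite{BBM}. Let $n=\lfloor\ell\rfloor$. The shells $\mathcal S_j=\{j\le y_p<j+1\}$, $0\le j<n$, and $\mathcal S_n=\{y_p\ge n\}$ all have $\nu$-mass $\asymp1$. By \eqref{eq:Dk} and \eqref{eq:Qxi},
\begin{equation}\label{eq:Ecomp}
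\cE(g)\asymp\iint e^{-|y_p-y_q|/2}(g_p-g_q)^2\,d\nu\,d\nu+\int e^{-(\ell-y_p)/2}g_p^2\,d\nu .
\end{equation}
For $\delta>0$ let $\mathcal R_\delta=\{\delta\le\rho y_p\le s-\delta\}$. Uniformly on this set, $\ee_p=(1+o(1))r_0e^{-y_p}$. There, up to a factor $1+o(1)$, $\nu$ is the product of $\mathsf d\,dy$ and of the uniform law of the direction of $\Sigma^{1/2}p$, where
\[
\mathsf d^2=(2\pi^4\det\Sigma)^{-1},\qquad\text{so that}\qquad\mathsf c=\pi^3\mathsf d^2/2 .
\]
On $\mathcal R_\delta^2$ we also have
\begin{equation}\label{eq:kernel}
\mathsf k_0\,\xi_p^0\xi^0_q\,dp\,dq=(1+o(1))\,a(y_p-y_q)\,d\nu\,d\nu,\qquad a(z)=\frac1{2\cosh(z/2)} .
\end{equation}
Note that $\int a=\pi$ and $\int z^2a(z)dz=\pi^3$.

\medskip

\emph{Part (1).} Let $g^{(j)}$ be the $\nu$-average of $g$ on $\mathcal S_j$. By \eqref{eq:Ecomp},
\[
\sum_{j\le n}\int_{\mathcal S_j}(g-g^{(j)})^2d\nu+\sum_{j<n}(g^{(j+1)}-g^{(j)})^2+(g^{(n)})^2\le C\rho .
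\]
Let $f_\rho$ interpolate linearly the values $f_\rho(\rho j)=g^{(j)}$, and be constant on $[\rho n,s]$. Then $\int f_\rho'^2\le C$, $f_\rho(s)\to0$ and $\int\tilde g^2d\nu\le C\rho$. By the Arzel\`a--Ascoli theorem, a subsequence of $f_\rho$ converges uniformly to some $f\in H^1$ with $f(s)=0$. If $g\ge0$, then $f\ge0$.

Let $\check g(x)$ be the average of $g$ over directions at $\rho y_p=x$. Then $\check g\to f$ in $L^2(\delta,s-\delta)$. By \eqref{eq:kernel} and Jensen's inequality,
\[
\frac{\cE(g)}\rho\ge(1+o(1))\frac{\mathsf d^2}2\int_{|z|\le\delta/\rho}a(z)\int_{2\delta}^{s-2\delta}\Big(\frac{\check g(x+\rho z)-\check g(x)}\rho\Big)^2dx\,dz .
\]
For fixed $z$, the difference quotient converges to $zf'$ in the sense of distributions. Lower semicontinuity of the $L^2$ norm and Fatou's lemma give $\liminf\cE(g)/\rho\ge\mathsf c\int_{2\delta}^{s-2\delta}f'^2$. We let $\delta\to0$.

\medskip

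\emph{Part (2).} Here $|g_p-g_q|\le C\rho|y_p-y_q|$ and $|g_p|\le C\rho(\ell-y_p)$, with $C$ depending on $f$. By \eqref{eq:Ecomp}, the single integral in $\cE(g)$ is $O(\rho^2)$. The pairs outside $\mathcal R_\delta^2$ contribute at most $C(\delta\rho+\rho^2)$. By \eqref{eq:kernel} and dominated convergence, the rest divided by $\rho$ tends to $\mathsf c\int_\delta^{s-\delta}f'^2$. We let $\delta\to0$.

\medskip

\emph{Part (3).} By Lemma \ref{lem:V}(2), the density of $|\mu'|$ is dominated by the fixed integrable function $C\mathsf v(p,q)|p|^{-4}|q|^{-4}$, and the marginals of $|\mu'|$ are at most $C\nu$. By Lemma \ref{lem:V}(1),
\begin{equation}\label{eq:mu2}
d\mu''\le C\rho\,e^{-|y_p-y_q|/2}\,d\nu\,d\nu .
\end{equation}
So $|\mu'|+\mu''$ has bounded mass, and its marginals are at most $C\nu$. Recall that $\bar g$ is linear in $g$, with $\bar g^2\le g_p^2+g_q^2$. The last assertion of the lemma follows. By Cauchy--Schwarz, we may also assume from now on that $g_j=f_j(\rho y)$ for $j=1,2$.

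For fixed $p,q\ne0$ we have $\bar g_j\to f_j(0)$, and the density of $\mu'$ tends to
\[
\frac{\theta_\infty}2\sum_xJ(x)\,\frac{w(p)(1-\cos p\cdot x)}{(1-\hat J(p))^2}\,\frac{w(q)(1-\cos q\cdot x)}{(1-\hat J(q))^2}.
\]
By \eqref{eq:const}, this function has integral $\frac{\theta_\infty}2\sum_xJ(x)\eta(x)^2=\mathsf c\,\theta_\infty b$. Dominated convergence gives the first term of the limit.

By \eqref{eq:mu2}, the $\mu''$-mass outside $\mathcal R_\delta^2$ is at most $C(\delta+\rho)$. By \eqref{eq:mu2} and uniform continuity, we may replace $\bar g_j$ by $f_j(\rho y_p)$. Let $\alpha$ be the angle between $\Sigma^{1/2}p$ and $\Sigma^{1/2}q$, so that $(p\cdot\Sigma q)^2=4r_pr_q\cos^2\alpha$. On $\mathcal R_\delta^2$, Lemma \ref{lem:V}(3) gives
\[
d\mu''=\rho\,\big(2\theta_\infty^2\cos^2\alpha+o(1)\big)\,a(y_p-y_q)\,d\nu\,d\nu .
\]
The mean of $\cos^2\alpha$ is $1/3$. Letting $\rho\to0$ and then $\delta\to0$, we obtain
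\[
\int\bar g_1\bar g_2\,d\mu''\to\frac{2\pi}3\,\mathsf d^2\theta_\infty^2\int_0^sf_1f_2=\mathsf c\,\kappa^2\theta_\infty^2\int_0^sf_1f_2 .
\]
This is the second term.\qed

\appendix
\section{Auxiliary estimates}

In the first lemma, under Assumption \ref{hyp:gen}, read $1$ for $\rho$, the law of $Y_1$ for $J$, and its covariance matrix for $\Sigma$.

\begin{lemma}\label{lem:V}
\leavevmode
\begin{enumerate}
\item $|V_I|\le C\rho|p_i||p_j|$ for any two distinct $i,j\in I$.
\item $V=V^{\ev}+V^{\od}$, where $V^{\ev}$ is even and $V^{\od}$ is odd in each variable. We have $|V^{\ev}|\le C\rho\,\mathsf v$, where
\[
\mathsf v(p,q)=\sum_xJ(x)(1-\cos p\cdot x)(1-\cos q\cdot x)+|p|^2|q|^2 .
\]
Moreover $\int\mathsf v\,|q|^{-4}dq\le C|p|$ and $\iint\mathsf v\,|p|^{-4}|q|^{-4}<\infty$.
\item As $p,q,\la\to0$, uniformly in $\rho$, $V^{\ev}/\rho=o(|p||q|)$ and $V^{\od}/\rho=-p\cdot\Sigma q+o(|p||q|)$.
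\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Cauchy--Schwarz to the factors $i$ and $j$, and bound the remaining factor by $2$. In continuous time,
\[
V^{\ev}=\rho\sum_xJ(x)(1-\cos p\cdot x)(1-\cos q\cdot x),\qquad V^{\od}=-\rho\sum_xJ(x)\sin(p\cdot x)\sin(q\cdot x).
\]
In discrete time, one subtracts $(1-\phi_Y(p))(1-\phi_Y(q))=O(\rho^2|p|^2|q|^2)$ from the first expression, and multiplies both by $(1-\lb)\phi_X(p)\phi_X(q)$. Now (2) follows from $\int(1-\cos q\cdot x)|q|^{-4}dq\le C|x|$ and $1-\cos p\cdot x\le|p||x|$. Part (3) follows by dominated convergence in $x$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Under Assumption \ref{hyp:rho}, $\Lambda\le C\ell^4$.
\end{lemma}

\begin{proof}
For $z\ge0$ put $\varphi_z=1/(\ee+z)$. The rank-one resolvent formula reads
\[
(H_\la+z)^{-1}=\varphi_z+\frac{|\varphi_z\rangle\langle\varphi_z|}{\zeta^{-1}-\int\varphi_z}.
\]
The denominator is at least $c\min(1,\sqrt{\la+z})$, and $\int|p|\varphi_z^2\le C\ell(1+z)^{-2}$. Since $H_\la^{-1/2}=\pi^{-1}\int_0^\infty(H_\la+z)^{-1}z^{-1/2}dz$, we get
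\[
\big\|\,|p|^{1/2}H_\la^{-1/2}|p|^{1/2}\big\|\le C+C\ell\int_0^\infty\frac{dz}{\sqrt z\,\min(1,\sqrt{\la+z})\,(1+z)^2}\le C\ell^2 .
\]
Equivalently, $|p|\le C\ell^2H_\la^{1/2}$ as operators. Taking tensor products, for $i\ne j$,
\[
|p_i||p_j|\le C\ell^4\big(H_\la^{(i)}H_\la^{(j)}\big)^{1/2}\le C\ell^4\big(H_\la^{(i)}+H_\la^{(j)}\big).
\]
Finally $A_3\ge cH_\la^{(j)}$ for each $j$. This is clear in case (C). In case (D), $0\le\phi\le M$ gives
\[
A_3\ge M^{\otimes3}-(1-\la)\,\phi\otimes M\otimes M=H_\la\otimes M\otimes M,
\]
and likewise for the other positions. We conclude with Lemma \ref{lem:V}(1).
\end{proof}

\begin{lemma}\label{lem:return}
For an integer $m\ge0$, let $\sigma_m$ be the first integer $n>m$ with $S_n=0$.
\begin{enumerate}
\item $U(n):=\sum_{j=0}^nu(j)\asymp\sqrt{n+1}$. Under Assumption \ref{hyp:rho}, $u(t)\le C(1+t)^{-1/2}$.
\item $\tP(\sigma_m>m+n)\le C\sqrt{(m+1)/(n+1)}$.
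\item $\tE\exp(cL_{\sigma_m}/\sqrt{m+1})\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u(t)=\langle\ind_0,e^{-tH_0}\ind_0\rangle$ or $u(t)=\langle\ind_0,P^t\ind_0\rangle$. So $u$ is nonincreasing in cases (C) and (D). In particular, in continuous time $U(n)$ and $\int_0^nu$ differ by at most $1$. By \eqref{eq:first}, $\E u(T)\asymp\sqrt\la$ for all $\la\le\la_0$. Taking $\la=\la_0/(n+1)$ gives the upper bound on $U$. This upper bound shows that $\{T>C/\la\}$ carries less than half of $\E u(T)$ when $C$ is large, which gives the lower bound. The pointwise bound on $u$ follows by monotonicity.

For (2), let $\bar K(n)=\tP(\sigma_0>n)$. Decomposing over the last integer zero of $S$ gives $U(n)\bar K(n)\le1$ and $\tP(\sigma_m>m+n)\le U(m)\bar K(n)$.

For (3), let $\tau\le\sigma_m$ be a stopping time. Given the past at $\tau$, the expected number of integer zeros of $S$ in $[\tau,\sigma_m]$ is at most $U(m)+1$. In continuous time, a zero at time $t$ is followed by a zero at time $\lceil t\rceil$ with conditional probability at least $u(1)\ge e^{-1}$. So in all cases the conditional mean of $L_{\sigma_m}-L_\tau$ is at most $C\sqrt{m+1}$. Take $C'$ large, and apply Markov's inequality at the successive times at which $L$ reaches a multiple of $C'\sqrt{m+1}$. We get $\tP(L_{\sigma_m}>jC'\sqrt{m+1})\le2^{-j}$ for all $j$.
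\end{proof}

\begin{lemma}\label{lem:entropy}
Under Assumption \ref{hyp:rho}, $\E\log^-Z_t^\beta\le C\log(2+t)$ for all $\beta\ge0$ and all $t$.
\end{lemma}

\begin{proof}
In case (C) let $\mathsf m$ be the law of $Y_t$. In case (D) let $\mathsf m=J^{*k}$ be its conditional law given the number $k\le t$ of $J$-steps of $Y$. In both cases $X_t$ has law $\mathsf m*\mathsf m'$, where $\mathsf m'(0)$ equals $\int e^{-(1-2\rho)t\eps}$ or $\int\hat J^{\,t-k}$. Thus $\mathsf m'(0)\ge c(1+t)^{-3/2}$, and
\[
Z_t^\beta\ge c(1+t)^{-3/2}\,\mathsf m(Y_t).
\]
Comparing $\mathsf m$ with the probability proportional to $(1+|y|)^{-4}$, we see that its entropy is at most $C+4\sum_y\mathsf m(y)\log(1+|y|)\le C\log(2+t)$.
\end{proof}

\end{document}
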